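# Short proofs that Eccentricity Shortest Path is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babu, Jacob, Kumar and Sandeep proved that Eccentricity Shortest Path is fixed-parameter tractable in bandwidth, in distance to interval graphs, and in distance to cographs. We give short elementary proofs of all three statements. For bandwidth, the algorithm is a breadth-first sweep that discards duplicates. For the other two parameters, the simpler arguments also give better running times.

## 1. Introduction

Throughout, $G=(V,E)$ is a connected graph with $n\ge2$ vertices and distance function $d$. A *geodesic* is a shortest path between its ends, possibly a single vertex. The problem Eccentricity Shortest Path (ESP) asks, given $G$ and an integer $R\ge 0$, for a geodesic within distance $R$ of every vertex. We call such a geodesic a *solution*.

### Previous results

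Dragan and Leitert [7] introduced ESP, proved it NP-hard, and solved it in time $n^{O(R+1)}$. Kučera and Suchý [9] and Bhyravarapu et al. [2] gave FPT algorithms for several structural parameters. The case of vertex-deletion distance to interval graphs was left open in [2].

Babu, Jacob, Kumar and Sandeep [1] recently classified many parameters. Their leading result, which we take as their main theorem, is fixed-parameter tractability in the following three cases. We know of no other proofs of these statements.

| Parameter | Time in [1] | Time here |
|---|---|---|
| bandwidth $b$ | $2^{O(b^2\log(b+1))}n^{O(1)}$ | the same |
| deletion distance $k$ to interval graphs | $13^kn^{O(1)}$ | $11^kn^{O(1)}$ |
| deletion distance $k$ to cographs | $f(k)n^{O(1)}$, $f$ computable | $2^{O(k)}n^{O(1)}$ |

**Main Theorem.** *ESP can be solved within each of the times in the last column. The algorithms receive only $G$ and $R$, and return a solution if one exists. A geodesic of minimum eccentricity can be found within the same bounds.*

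The last sentence follows from the others by trying $R=0,\dots,n-1$.

### What is new

**Bandwidth.** The proof in [1] first bounds the size of "separated sets" in trees. It then uses an Erdős–Szekeres-type argument to bound the number of possible distances from a vertex to an $s$–$t$ geodesic. Finally it computes these distances, approximates treewidth, and searches for a labelling certificate by dynamic programming on a nice tree decomposition.

We replace the two counting arguments by one induction, based on the fact that a vertex near two legs of a tripod is near its centre. An averaging argument then shows that short geodesics have few distinct $R$-neighbourhoods. As a result, the naive sweep is already fast enough. It needs no decomposition, certificate or list of candidate distances.

**Deletion distances.** One short reduction serves both classes. For interval graphs, we build the pieces of the path in left-to-right order. This removes the anchors, promised future vertices and degree counters of [1]. For cographs, a direct recursion replaces clique-width expressions and logical model checking.

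Section 4 adds a short proof of the kernel lower bound for bandwidth from [1]. We do not treat the other results of that paper.

**Borrowed ideas.** The idea of counting attainable distances and the three trees in Lemma 1 come from [1]. Deleting a path between the extremes of a bandwidth ordering comes from Eppstein, Goodrich and Liu [8]. Sweeping breadth-first layers goes back to Dragan and Leitert [7]. Guessing distances from a deletion set to the solution is done in [1, 2, 9], and Lemma 4 is a variant of an observation in [1]. No result of these papers is used without proof.

### Notation

We identify subgraphs with their vertex sets. Let $B(x,r)=\{u:d(x,u)\le r\}$, which is empty for $r<0$. The set *covered* by $P$ is
$$C(P)=\{u:d(u,P)\le R\}.$$

## 2. Bandwidth

### 2.1 The algorithm

For each start vertex $s$, let $\mathcal P_0$ consist of the one-vertex path $s$. For $i=1,\dots,n-1$, form $\mathcal P_i$ as follows.

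1. Extend each path of $\mathcal P_{i-1}$ by one edge, in all possible ways, to a vertex at distance $i$ from $s$.
2. Discard each resulting path $P$ unless $B(s,i-R)\subseteq C(P)$.
3. Among paths with the same last vertex and the same covered set, keep only one.

Output any path found with $C(P)=V$. If there is none for any $s$, answer no.

**Correctness.** Every stored path is a geodesic, so every output is a solution.

Conversely, let $p_0\dots p_D$ be a solution and take $s=p_0$. Each $u\in B(s,i-R)$ is within distance $R$ of some $p_j$, and
$$j=d(s,p_j)\le d(s,u)+R\le i.$$
So every prefix $p_0\dots p_i$ passes the test in step 2. By induction on $i$, the family $\mathcal P_i$ contains a path with the same last vertex and covered set as this prefix. For $i=D$, that path covers $V$.

It remains to bound $|\mathcal P_i|$. For the analysis only, identify $V$ with $\{1,\dots,n\}$ so that adjacent vertices differ by at most $b$. Put
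$$W_x=\{x,x+1,\dots,x+b-1\},\qquad \Lambda=50b(1+\ln n).$$
We use two facts.

* **(F1)** $|x-y|\le b\,d(x,y)$. In particular, $|B(x,R)|\le 2bR+1$.
* **(F2)** If $y\le x\le y'$, then every path from $y$ to $y'$ meets $W_x$. Indeed, its first vertex that is at least $x$ lies in $W_x$.

### 2.2 There are few nearest points

Fix vertices $s,t,v$. Call $y$ a *foot* if some $s$–$t$ geodesic $P$ contains $y$ and satisfies $d(v,P)=d(v,y)$.

**Lemma 1.** *There are at most $\Lambda^{3b}$ feet. Hence $d(v,P)$ takes at most $\Lambda^{3b}$ values as $P$ ranges over the $s$–$t$ geodesics.*

**Proof.** Let $T_1,T_2,T_3$ be shortest-path spanning trees rooted at $s,t,v$, respectively. Write $L_i(y)$ for the path in $T_i$ from $y$ to the root, and call these three paths the *legs* of $y$.

The tree $T_3$ is arbitrary. Build $T_1$ and $T_2$ layer by layer. Each vertex chooses as its parent a neighbour $u$ in the preceding layer that maximizes $d(v,L_i(u))$. By induction on depth, for $i=1,2$, the path $L_i(y)$ is at least as far from $v$ as any other geodesic from $y$ to the root. Thus, for a foot $y$, the union $L_1(y)\cup L_2(y)$ is an $s$–$t$ geodesic on which $y$ is a nearest vertex to $v$.

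**Tripod property.** *If $x$ is within distance $\rho$ of two legs of a foot $y$, then $d(x,y)\le3\rho$.*

Take $p\in L_i(y)$ and $q\in L_j(y)$, with $i>j$, both within distance $\rho$ of $x$. We have $d(p,y)\le d(p,q)$. For $i=2$, this holds because $y$ lies between $p$ and $q$ on a geodesic. For $i=3$, it holds because
$$d(p,y)=d(v,y)-d(v,p)\le d(v,q)-d(v,p)\le d(p,q).$$
Therefore $d(x,y)\le d(x,p)+d(p,q)\le3\rho$.

The lemma is the case $K_i=T_i$, $m=3b$ of the following claim.

**Claim.** *Let $X$ be a set of feet and, for $i=1,2,3$, let $K_i$ be a subtree of $T_i$ containing $X$. If*
$$\sum_{i=1}^3|K_i\cap W_x|\le m\qquad\text{for all }x\in X,\tag{1}$$
*then $|X|\le\Lambda^m$.*

We use induction on $m\ge 0$. We may assume that $X\neq\varnothing$, which forces $m\ge1$. Put $y=\min X$, $y'=\max X$ and $Y=\{y,y'\}$. Let $S_i$ be the $y$–$y'$ path in $K_i$. Note that $S_i\subseteq L_i(y)\cup L_i(y')$.

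*There are few heavy components.* Give each vertex $u\notin Y$ the weight $1/d(u,Y)$. By (F1), the total weight is at most
$$\sum_{u\notin Y}\Big(\frac b{|u-y|}+\frac b{|u-y'|}\Big)\le4b(1+\ln n).$$
Call a component of $K_i-S_i$ *heavy* if its weight is at least $1/4$. For each $i$ these components are disjoint. So the three forests have at most $48b(1+\ln n)$ heavy components in total.

*Every $x\in X\setminus Y$ lies in a heavy component.* Choose $i$ maximizing $\rho=d(x,S_i)$. For each $j\in\{1,2,3\}$, the vertex $x$ is within distance $\rho$ of $L_j(y)$ or of $L_j(y')$. Two of these three legs belong to the same foot. The tripod property gives $d(x,Y)\le3\rho$.

In particular $\rho>0$, so $x$ lies in a component $K$ of $K_i-S_i$. The path in $K_i$ from $x$ to $S_i$ has length at least $\rho$, so $|K|\ge\rho$. Every $u\in K$ therefore satisfies
$$d(u,Y)\le|K|+3\rho\le4|K|.$$
Hence $K$ is heavy.

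*Induction.* Let $K$ be a heavy component of $K_i-S_i$. By (F2), the path $S_i$ meets $W_x$ for every $x\in X$. So replacing $K_i$ by $K$ lowers every sum in (1) by at least one. The induction hypothesis gives $|X\cap K|\le\Lambda^{m-1}$. Thus
$$|X|\le2+48b(1+\ln n)\Lambda^{m-1}\le\Lambda^m.\qquad\blacksquare$$

### 2.3 There are few covered sets

**Lemma 2.** *As $Q$ ranges over the geodesics of length at most $R$, there are at most $n^3\Lambda^{12b^2}$ distinct sets $C(Q)$.*

**Proof.** Fix the two ends of $Q$ and a middle vertex $c$, in at most $n^3$ ways. Then $Q\subseteq B(c,\lceil R/2\rceil)$.

Consider the spheres $\{u:d(c,u)=r\}$ for $\lceil R/2\rceil\le r\le R$. There are at least $(R+1)/2$ such radii. By (F1), the spheres contain at most $2bR+1$ vertices in total. So one of them has at most $4b$ vertices. Fix such a sphere $Z$, depending only on $c$.

Every path to $Q$ from outside $B(c,R)$ meets $Z$. Hence
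$$C(Q)=B(c,R)\cup\bigcup_{z\in Z}B\big(z,R-d(z,Q)\big).$$
By Lemma 1, each of the at most $4b$ numbers $d(z,Q)$ has at most $\Lambda^{3b}$ possible values. ∎

### 2.4 Running time

Let $P=p_0\dots p_i\in\mathcal P_i$. For $j\le i-2R$, we have $B(p_j,R)\subseteq B(s,i-R)$. By step 2, we also have $B(s,i-R)\subseteq C(P)$. The final subpath of $P$ of length $\min(i,2R)$ is a union of two geodesics $Q,Q'$ of length at most $R$. Therefore
$$C(P)=B(s,i-R)\cup C(Q)\cup C(Q').$$

By Lemma 2 and step 3, $|\mathcal P_i|\le n^7\Lambda^{q}$, where $q=24b^2$. Removing duplicates by radix sort, the algorithm takes time $\Lambda^qn^{O(1)}$. Since $x^q\le q!\,e^x$ for $x\ge0$,
$$\Lambda^q\le(50b)^q\,q!\,e^{1+\ln n}=2^{O(b^2\log(b+1))}\,n.$$
This proves the bandwidth part of the Main Theorem. ∎

## 3. Deletion distances

First compute a set $S$ of $k$ vertices such that $G-S$ belongs to the required class. For interval graphs, the algorithm of Cao and Marx [5] does this in time $10^kn^{O(1)}$. For cographs, which are the graphs with no induced four-vertex path, branching on such paths takes time $4^kn^{O(1)}$. Interval representations [4] and cotrees [6] can be computed in polynomial time. The same three cited results are used in [1].

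### 3.1 A common reduction

If $R=0$, a solution exists exactly when $G$ is a path. One-vertex solutions can be tested directly. So assume $R\ge1$, guess the two distinct ends $s,t$ of a solution, and add them to $S$. Now $|S|\le k+2$, and $H=G-S$ still belongs to the class.

Guess the set $M\subseteq S$ of vertices of $S$ on the solution, with $s,t\in M$. The *level* of a vertex $x$ is $d(s,x)$. Discard $M$ unless its vertices have distinct levels, all at most $d(s,t)$, and those on consecutive levels are adjacent. We use the following terms.

* A level in $\{0,\dots,d(s,t)\}$ is *free* if it contains no vertex of $M$.
* A vertex of $H$ is *eligible* if its level is free and it is adjacent to every vertex of $M$ on a neighbouring level.
* A *selection* is a set of eligible vertices on distinct levels in which vertices on consecutive levels are adjacent. It is *full* if it uses every free level.

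The $s$–$t$ geodesics $P$ with $P\cap S=M$ are exactly the sets $M\cup X$ for full selections $X$. Call the components of $P-S$ the *pieces* of $P$. There are fewer than $|M|$ pieces. They are pairwise nonadjacent induced paths, and each end of a piece has a neighbour in $M$.

Next guess an integer $\rho_z\le d(z,M)$ for each $z\in S$, from a short list given below. Put
$$A=\{z\in S:\rho_z<d(z,M)\},\qquad U=V\setminus\bigcup_{z\in S}B(z,R-\rho_z).$$
Discard the guess if $U$ meets $S$. For a selection $X$, let
$$A(X)=\{z\in A:d(z,X)\le\rho_z\},\qquad U(X)=\{u\in U:d_H(u,X)\le R\},$$
where $d_H$ is distance in $H$. Call $X$ *good* if it is full, $A(X)=A$ and $U(X)=U$.

If $X$ is good, then $M\cup X$ is a solution. Indeed, it covers $U$. It is also within distance $\rho_z$ of every $z\in S$, so it covers $V\setminus U$.

For the converse, let $P$ be an $s$–$t$ solution with $P\cap S=M$. Call $z\in S\setminus M$ *direct* if some shortest path from $z$ to $P$ meets $S$ only in $z$.

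**Lemma 3.** *Set $\rho_z=d(z,P)$ for direct $z$, and $\rho_z=d(z,M)$ for all other $z\in S$. Then $U\cap S=\varnothing$, and $X=P\setminus S$ is good.*

**Proof.** Each $z\in A$ has $d(z,P)=\rho_z<d(z,M)$, so $d(z,X)=\rho_z$.

Let $u\in U$ and take a shortest path from $u$ to $P$. Suppose it meets $S$. Its last vertex $z$ in $S$ is direct or belongs to $M$, and in both cases $\rho_z=d(z,P)$. Then $d(u,z)+\rho_z=d(u,P)\le R$, contradicting $u\in U$. So the path lies in $H$, which gives $u\notin S$ and $d_H(u,X)\le R$. ∎

For each class, it remains to list the possible values of $d(z,P)$ for direct $z$, and to find a good selection.

### 3.2 Interval graphs

Represent $H$ by closed intervals $I_x$. The *span* of a connected vertex set of $H$ is the union of its intervals, which is again an interval.

**Lemma 4.** *If $z$ is direct, then $d(z,P)\le2$ or $d(z,P)\ge d(z,M)-2$.*

**Proof.** Suppose $d(z,P)\ge3$. A path witnessing that $z$ is direct ends with three vertices $u',u,p$ of $H$, where $p$ lies in a piece $Q$. Since $d(u',P)=2$, the interval $I_{u'}$ misses the span of $Q$. By symmetry, assume it lies to the right. Then $I_u$ contains the right end of this span. That point is the right end of $I_x$ for some $x\in Q$. Thus $u$ is adjacent to $x$, and $d(z,x)=d(z,P)$.

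Suppose that $Q$ contains a subpath $x_{-2}\,x_{-1}\,x\,x_1\,x_2$. The intervals of $x_{-2}$ and $x_2$ miss $I_x$, so both lie to its left. The intervals of $x_{-1}$ and $x_1$ then both contain the left end of $I_x$. This is impossible because $Q$ is induced.

So $x$ is within distance one of an end of $Q$. Hence $d(x,M)\le2$ and $d(z,M)\le d(z,P)+2$. ∎

It therefore suffices to try $\rho_z=d(z,M)$ and, for $z\notin M$, the smaller values among
$$1,\quad 2,\quad d(z,M)-2,\quad d(z,M)-1.$$

For $u\in U$, let $J_u$ be the span of $\{w:d_H(u,w)\le R-1\}$. Then $d_H(u,x)\le R$ if and only if $I_x$ meets $J_u$. Let $\mathcal F$ consist of the $O(n^3)$ sets
$$\{u\in U:\ J_u\text{ meets }(-\infty,c]\cup[\ell,r]\},\tag{2}$$
where $\ell,r$ are interval endpoints and $c$ is an interval endpoint or $-\infty$.

**Algorithm.** A *block* is a maximal run of consecutive free levels. Starting from the empty selection, grow selections one vertex at a time. Fill the blocks one after another, allowing any order of blocks, and fill each block from its lowest level to its highest.

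The *signature* of a selection $X$ built in this way consists of its set of completed blocks, its last vertex, $A(X)$ and $U(X)$. After each step, discard the selections with $U(X)\notin\mathcal F$ and keep one selection per signature. Stop on finding a good selection.

**Correctness.** A signature determines the permitted next vertices, the resulting signatures, and whether the selection is good. So it suffices to show that every good selection can be built with $U(X)\in\mathcal F$ after each step.

The pieces of a good selection have disjoint spans. Build them in the left-to-right order of these spans. After any step, let $[\ell,r]$ be the span of the part of the current piece built so far. Let $c$ be the right end of the span of the preceding piece, or $-\infty$ if there is none. We claim that $U(X)$ is the set (2).

Clearly $U(X)$ is contained in (2), and it contains every $u$ for which $J_u$ meets $[\ell,r]$. Suppose that $J_u$ meets $(-\infty,c]$. Since the final selection is good, $J_u$ meets the span of some piece. If that piece precedes the current one, then $u\in U(X)$. Otherwise its span lies to the right of $c$. Then $c\in J_u$, and again $u\in U(X)$. This proves the claim.

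**Running time.** Each guess has $2^{|M|+|A|}n^{O(1)}$ signatures. A vertex of $S$ is in $M$, or in $A$ with one of at most four values, or in neither set. The sum of $2^{|M|+|A|}$ over all guesses of $M$ and $\rho$ is therefore at most
$$(2+4\cdot2+1)^{|S|}=11^{|S|}.$$
The total time, including the choice of $s,t$ and the computation of $S$, is $11^kn^{O(1)}$. ∎

### 3.3 Cographs

Induced paths of $H$ have at most three vertices. Hence every direct $z$ has $d(z,P)\in\{1,2,3\}$, and we may discard guesses with more than $3|S|$ free levels. There are $2^{O(k)}n^2$ guesses in all.

If $H$ is empty, test the empty selection. Otherwise take a binary cotree, which builds $H$ from single vertices by disjoint unions and complete joins. Let $H'$ be the induced subgraph built at a node. The *signature* of a selection $X\subseteq H'$ consists of

* the set of levels used by $X$;
* the set $A(X)$;
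* a bit $\beta$ saying whether $d_{H'}(u,X)\le R$ for all $u\in U\cap H'$.

There are $2^{O(k)}$ signatures. Working upwards, we store one selection for each attainable signature. A leaf has at most two selections.

At an internal node, let $X_1,X_2$ be selections in the two children, with bits $\beta_1,\beta_2$. Their union $X$ is a selection exactly when they use disjoint sets of levels and, at a union node, no level of $X_1$ is consecutive to a level of $X_2$. The first two parts of the signature of $X$ are unions of the corresponding parts for $X_1$ and $X_2$. Its bit is
$$\beta=\begin{cases}
\beta_1\wedge\beta_2&\text{at a union,}\\
(\beta_1\vee X_2\ne\varnothing)\wedge(\beta_2\vee X_1\ne\varnothing)&\text{at a join, if }R=1,\\
(\beta_1\wedge\beta_2)\vee X\ne\varnothing&\text{at a join, if }R\ge2.
\end{cases}$$
The last case uses that a join has diameter at most two.

All these conditions depend only on the two signatures. Every selection in $H'$ restricts to selections in the children, so combining all stored pairs produces every attainable signature. At the root, the signature tells whether a selection is good. The total time is $2^{O(k)}n^{O(1)}$, which completes the proof of the Main Theorem. ∎

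## 4. No polynomial kernel for bandwidth

The following complement is proved in [1] with a purpose-built two-rail gadget. We instead express the choice of an instance within the formula, and then use a plain SAT reduction in the style of [7].

**Proposition 5.** *ESP parameterized by bandwidth has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

**Proof.** By the cross-composition theorem [3], it suffices to do the following in polynomial time. Given CNF formulas $\Phi_1,\dots,\Phi_r$ of length at most $N$, construct an ESP instance of bandwidth $N^{O(1)}$ that has a solution exactly when some $\Phi_i$ is satisfiable.

Make the variable sets disjoint and add variables $y_0,\dots,y_r$. Let $\Psi$ have the unit clauses $\neg y_0$ and $y_r$, and the clause $y_{i-1}\vee\neg y_i\vee\gamma$ for each clause $\gamma$ of each $\Phi_i$.

A satisfying assignment of $\Psi$ has $y_{i-1}$ false and $y_i$ true for some $i$, so it satisfies $\Phi_i$. Conversely, a satisfying assignment of $\Phi_i$ extends to one of $\Psi$ by making $y_j$ true exactly for $j\ge i$.

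List the variables as $x_1,\dots,x_m$ in the following order: $y_0$, the variables of $\Phi_1$, $y_1$, the variables of $\Phi_2$, and so on up to $y_r$. Put $R=N+2$ and build a graph as follows.

* Form a *chain* from vertices $w_0,\dots,w_m$ and literal vertices $x_j,\neg x_j$, each adjacent to $w_{j-1}$ and $w_j$.
* For each clause, add a vertex joined to each of its literals by a new path of length $R$.
* Attach pendant paths of length $R+1$ at $w_0$ and at $w_m$.

Two literals of one clause are at distance at most $2N+2<2R$ in the chain. So the $w_0$–$w_m$ geodesics stay in the chain. They choose one literal per variable and correspond to truth assignments.

A solution must enter both pendant paths. It therefore consists of such a geodesic and parts of the pendant paths, and we may extend it to both tips. Every geodesic between the tips is within distance one of all literal vertices, so it covers all vertices other than clause vertices. It covers a clause vertex exactly when it contains a literal of that clause. Thus a solution exists exactly when $\Psi$ is satisfiable.

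To bound the bandwidth, assign the vertices $x_j,\neg x_j,w_j$ to the variable $x_j$. For $1\le i\le r$, let group $i$ contain the vertices assigned to $y_i$ and to the variables of $\Phi_i$, together with the vertices added for clauses arising from $\Phi_i$. Group $0$ contains $w_0$, its pendant path, the vertices assigned to $y_0$, and those added for the clause $\neg y_0$. Group $r+1$ contains the rest.

Each group has $O(N^2)$ vertices, and every edge lies within a group or joins consecutive groups. Listing the groups in order gives bandwidth $O(N^2)$. ∎
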